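# Exact decay exponents and validity of the time-dependent generalized Gibbs ensemble for Bose gases with binary annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons that hop coherently on a one-dimensional lattice and annihilate in pairs at a small rate $\Gamma$. Their density decay has so far been obtained from the time-dependent generalized Gibbs ensemble (TGGE) ansatz, in part numerically. We first prove that this ansatz follows from the Lindblad equation. The proof covers every finite-range pair loss and Gaussian initial states of arbitrary density, with an error bound uniform in the system size. We then determine the decay exponent for any number of interfering channels. A dark mode of odd order $r$ gives the exponent $1/(r+1)$. For even order, the exponent solves a convex minimization problem. In particular, the value $0.28$ found numerically for three channels is $(1-2y)/(3-2y)=0.279$, where $K_{3/4}(y)=2K_{1/4}(y)$. With several dark modes the exponent can vary continuously with the initial state, between sharp bounds that we determine.

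## I. Introduction

Reaction-diffusion systems are among the simplest models with universal behavior far from equilibrium. For classical annihilation $A+A\to\emptyset$, fast mixing leads to the law of mass action, and the density decays as $n\sim\tau^{-1}$. Here $\tau=\Gamma t$ is the time in units of the inverse reaction rate [1].

In the quantum problem, diffusion is replaced by coherent hopping. The reaction-limited regime $\Gamma\to0$ is usually treated with the TGGE ansatz [2], which assumes that the state remains locally a generalized Gibbs ensemble (GGE) with slowly drifting occupations. The ansatz has been applied to bosonic and fermionic gases with losses [3–6]. It is supported by diagrammatic arguments [7] and has been tested numerically [8].

Rowlands, Lesanovsky and Perfetto [9] applied it to the noninteracting Bose gas. They found mean-field decay unless different annihilation channels interfere destructively. For two balanced channels they derived $n\sim\tau^{-1/2}$, assuming a momentum distribution that is even. For three channels they found $n\sim\tau^{-0.28}$ numerically and left the analytical value open. They also anticipated that the exponent decreases with the order of the interference.

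Later work has gone in other directions. Hosseinabadi and Moessner [10,11] treated on-site loss at fixed $\Gamma$ in a T-matrix approximation, in which the TGGE regime is a long transient. Daraban et al. [12] used the TGGE to study a dark mode of one-body loss in a spin chain. We are not aware of a proof of the ansatz for the Bose gas with pair loss, or of an exact exponent for interference of higher order.

This manuscript provides both. Theorem 1 derives the TGGE from the master equation. Theorem 2 gives the long-time solution of the resulting rate equation. For three channels it yields

$$
n\sim\tau^{-\delta_2},\qquad \delta_2=\frac{1-2y}{3-2y},\qquad K_{3/4}(y)=2K_{1/4}(y), \tag{1}
$$

where $K_\nu$ is the modified Bessel function. In general, the exponent $\delta$ is controlled by the highest order $r$ at which the annihilation amplitude vanishes in momentum space:

$$
\delta=\frac1{r+1}\quad(r\text{ odd}),\qquad \delta_r\le\delta\le\frac1{r+1}\quad(r\text{ even}). \tag{2}
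$$

The constants $\delta_r$ are determined below, and both bounds are attained. For a single four-channel reaction, changing the initial state produces every exponent in $(\delta_2,1/3]$.

Section II defines the model. Section III states the result on the validity of the TGGE. Section IV contains the decay laws, and Sec. V discusses their scope. The proofs are in Appendices A–C.

## II. The system

We consider bosons $b_j$ on a ring of $L$ sites, with $n_j=b_j^\dagger b_j$ and hopping rate one. The state obeys

$$
\dot\rho=-i[H,\rho]+\Gamma\sum_j\Big(F_j\rho F_j^\dagger-\tfrac12\{F_j^\dagger F_j,\rho\}\Big),\qquad H=-\sum_j(b_j^\dagger b_{j+1}+\mathrm{h.c.}). \tag{3}
$$

The dispersion is $\omega_k=-2\cos k$. A general pair loss of range $R$ is

$$
F_j=F_j(b,b),\qquad F_j(u,v)=\sum_{|x|,|y|\le R}\varphi(x,y)\,u_{j+x}v_{j+y}, \tag{4}
$$

with $\varphi$ complex and symmetric. We write $\hat\varphi(k,q)=\sum_{x,y}\varphi(x,y)e^{ikx+iqy}$.

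The decay laws concern reactions in which a boson at site $j$ annihilates with a partner through several interfering channels:

$$
F_j=b_j\sum_xf_x\,b_{j+x},\qquad f(k)=\sum_xf_xe^{ikx},\qquad 2\hat\varphi(k,q)=f(k)+f(q). \tag{5}
$$

We call a real zero of $f$ a *dark mode*, and its multiplicity the *order* of the mode. The two- and three-channel reactions of Ref. [9], with distance $d\ge1$, correspond to

$$
f(k)=\cos\theta\,e^{ikd}-\sin\theta\,e^{-ikd},\qquad f(k)=2(\cos kd-1). \tag{6}
$$

The initial state is the Gaussian GGE with occupations $\langle b_k^\dagger b_k\rangle=B_k(0)$, where $B_k(0)\ge0$ is a periodic Lipschitz function of $k$. This includes the flat and Gaussian fillings of Ref. [9].

The dynamics never increases the particle number $N$. It is therefore finite dimensional on each subspace of bounded $N$, and all moments of $N$ remain finite. This justifies differentiating the expectation values used below.

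## III. Reaction-limited dynamics

The TGGE ansatz evaluates the loss rate of each mode by Wick's theorem. This gives [3,9]

$$
\partial_\tau B_q=-B_q\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,g(k,q)B_k,\qquad g=4|\hat\varphi|^2,\qquad n(\tau)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}B_q . \tag{7}
$$

Since $g$ is smooth and nonnegative, Eq. (7) has a unique global solution. It satisfies $0\le B_q(\tau)\le B_q(0)$, and its Lipschitz constant in $q$ grows at most linearly in $\tau$.

Let $\rho^{\rm GGE}(\tau)$ be the Gaussian state on the ring with occupations $B_k(\tau)$. A subscript $X$ denotes the reduced state on a set $X$ of sites.

**Theorem 1.** *For every reaction (4) there are $C,\Gamma_0>0$, depending only on $\varphi$ and $B(0)$, with the following property. If $\Gamma\le\Gamma_0$, $L\ge1/\Gamma$ and $0\le\tau\le(\ln\Gamma^{-1})^{1/7}$, then for every $X$*

$$
\big\|\rho_X(\tau/\Gamma)-\rho^{\rm GGE}_X(\tau)\big\|_1\le C|X|^{1/2}\Gamma^{1/34},\qquad \big|\mathrm{Tr}\,\rho(\tau/\Gamma)n_0-n(\tau)\big|\le C\Gamma^{1/34}. \tag{8}
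$$

The thermodynamic limit may thus be taken first. The ansatz then becomes exact as $\Gamma\to0$, at every $\tau$ and every density.

The proof writes the initial state as a Gaussian mixture of coherent states [13]. We show that each of them stays close to a coherent state by bounding the number of fluctuations around it, an idea from the theory of mean-field limits [14,15]. There is no large occupation number in our setting, however. The fluctuations stay small because hopping dephases the terms that create them.

## IV. Results

### A. General decay law

Consider a reaction (5) with $f\not\equiv0$, so that $g(k,q)=|f(k)+f(q)|^2$. If there are dark modes, let $r$ be their highest order. Let $k_i$ be the dark modes of that order, with $f(k_i+x)=\kappa_ix^r[1+O(x)]$. For $c\in\mathbb C$ define

$$
Z(c)=\sum_iB_{k_i}(0)\int_{-\infty}^{\infty}dv\,\exp\!\big[-|\kappa_i|^2v^{2r}-2v^r\,\mathrm{Re}(\bar c\kappa_i)\big]. \tag{9}
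$$

For real $c$ we also need

$$
I(c)=\int_0^\infty u^{1/r-1}e^{-u^2-2cu}\,du,\qquad M(c)=-\frac{I'(c)}{2I(c)} . \tag{10}
$$

The function $M$ is the mean of $u$ under this weight, so it is positive and decreasing. Hence $M(c)=c/2$ has a unique root $c_r>0$.

**Theorem 2.** *Let $B(0)$ be Lipschitz and strictly positive.*

*(i) If there is no dark mode, then $\tau n(\tau)\to1/E_{\min}$. Here $E_{\min}>0$ is the minimum of $\iint g\,dp\,dp$ over probability measures $p$.*

*(ii) Otherwise $\tau^\delta n(\tau)\to\mathcal A$ for some $0<\mathcal A<\infty$, where*

$$
\delta=\frac{\beta}{1+\beta},\qquad \beta=\frac1r-\frac{|c_*|^2}{2}, \tag{11}
$$

*and $c_*$ is the unique minimizer of $\ln Z(c)+|c|^2/2$.*

*(iii) For odd $r$, $\delta=1/(r+1)$. For even $r$, $\delta_r\le\delta\le1/(r+1)$, where $\delta_r$ is given by Eq. (11) with $|c_*|=c_r$. The lower bound is attained exactly when all $\kappa_i$ have the same phase. The upper bound is attained exactly when $\sum_iB_{k_i}(0)|\kappa_i|^{-1-1/r}\kappa_i=0$.*

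Within the class (5), a dark mode is thus necessary and sufficient for decay slower than mean field.

The two theorems together give a statement about the master equation itself. Let $\Gamma\to0$ and $\tau\to\infty$, with $L\ge1/\Gamma$ and $\tau\le(\ln\Gamma^{-1})^{1/7}$. Then

$$
\tau^\delta\,\mathrm{Tr}\,\rho(\tau/\Gamma)n_0\longrightarrow\mathcal A . \tag{12}
$$

In case (i), this holds with $\delta=1$ and $\mathcal A=1/E_{\min}$.

### B. Two interfering channels

For the first reaction in Eq. (6), $|f(k)|^2=1-\sin2\theta\cos2kd$ and $f(k+\pi/d)=-f(k)$. We have

$$
\iint g\,dp\,dp=2\int|f|^2dp+2\Big|\int f\,dp\Big|^2 .
$$

This is minimized by putting equal weights on two minima of $|f|$ at distance $\pi/d$. For $|\sin2\theta|<1$, therefore,

$$
n(\tau)\simeq\frac{1}{2(1-|\sin2\theta|)\,\tau}, \tag{13}
$$

independently of the initial state.

At $\theta=\pi/4$ the zeros of $f$ are simple and $\delta=1/2$. This extends the result of Ref. [9] to distributions that are not even. The same exponent occurs at $\theta=3\pi/4$, where $f=-\sqrt2\cos kd$. This second exceptional angle was counted as mean field in Ref. [9].

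### C. Second-order annihilation

For $f=2(\cos kd-1)$, all dark modes have $r=2$ and $\kappa_i=-d^2$. Hence $\delta=\delta_2$ for every $d$ and every initial state allowed in Theorem 2.

For $r=2$ and $c>0$, formula 3.469.1 of Ref. [16] gives

$$
I(c)=\sqrt{c/2}\;e^{y}K_{1/4}(y),\qquad y=c^2/2 .
$$

Using $K_{1/4}'(y)=-K_{3/4}(y)-K_{1/4}(y)/(4y)$, we obtain

$$
M(c)=\frac c2\left[\frac{K_{3/4}(y)}{K_{1/4}(y)}-1\right]. \tag{14}
$$

The condition $M(c)=c/2$ becomes $K_{3/4}(y)=2K_{1/4}(y)$. Since $\beta=1/2-y$, Eq. (1) follows.

To locate the root, set $\mu_l=\Gamma_E(\frac14+\frac l2)/\Gamma_E(\frac14)$, where $\Gamma_E$ is Euler's function. Then $\mu_0=1$, $\mu_1=0.337989\ldots$ and $\mu_{l+2}=(2l+1)\mu_l/4$. Expanding Eq. (10) in $c$ shows that $M(c)-c/2$ has the sign of

$$
\mu_1+\sum_{l\ge1}\frac{(3l-1)\,\mu_{l-1}}{4\,l!}\,(-2c)^l .
$$

For $0<2c<1$ the terms with $l\ge1$ alternate and decrease. Keeping $l\le10$ leaves an error below $2\times10^{-6}$. The sum is about $+7\times10^{-5}$ at $2c=0.951$ and $-1.8\times10^{-4}$ at $2c=0.952$. Thus

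$$
0.2788<\delta_2<0.2790, \tag{15}
$$

in agreement with the numerical estimate of Ref. [9].

### D. Interference of higher order

The amplitude $f=(e^{ik}-1)^r$ has a single dark mode, of order $r$. Its exponent is $1/(r+1)$ for odd $r$ and $\delta_r$ for even $r$.

Appendix C shows that $c_r^2\le2/(3r)$. As $r\to\infty$ we then have $I(c_r)\simeq r$ and $I(c_r)M(c_r)\to\sqrt\pi/2$. It follows that $c_r\simeq\sqrt\pi/r$ and

$$
\beta=\frac1r-\frac{\pi}{2r^2}+o(r^{-2}). \tag{16}
$$

Because $\pi/2>1$, this is smaller than $1/(r+1)$ for large $r$. For all large even $r$, therefore, $\delta_r<1/(r+2)$, and the right-hand side is the exponent at order $r+1$. The exponents tend to zero, but not monotonically as anticipated in Ref. [9].

### E. Exponents that depend on the initial state

Consider the four-channel reaction

$$
F_j=b_j\,(b_{j+1}+b_{j-1}-b_{j+3}-b_{j-3}),\qquad f(k)=8\sin^2k\,\cos k . \tag{17}
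$$

Its second-order dark modes are $k=0$ and $k=\pi$, with $\kappa=8$ and $\kappa=-8$. By symmetry we may assume $B_\pi(0)\le B_0(0)$. The minimizer is then real, $c_*=c\in[0,c_2)$, and it solves

$$
\frac{B_\pi(0)}{B_0(0)}=\frac{I(c)\,[2M(c)-c]}{I(-c)\,[2M(-c)+c]} . \tag{18}
$$

On $[0,c_2]$ the numerator decreases strictly to zero, while the denominator increases. As the ratio of occupations falls from $1$ to $0$, the exponent therefore decreases continuously and strictly from $1/3$ to $\delta_2$.

The mechanism is visible in Eq. (C1) below. All dark modes are depleted at the same rate, so the ratio $B_\pi/B_0$ is conserved. This ratio fixes the shape of the scaling profile, and the shape fixes the exponent.

A dependence on initial data is also known in classical ballistic annihilation [17]. There it comes from a power-law behavior of the velocity distribution at the origin. Here it occurs among smooth, strictly positive distributions.

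## V. Discussion

We have derived the reaction-limited dynamics of the Bose gas with pair loss from the master equation, and we have classified its decay laws for the reactions (5). Table I lists the main cases.

| Amplitude $f(k)$ | Exponent $\delta$ |
|---|---|
| no zeros | $1$ |
| $\sin kd$ or $\cos kd$ | $1/2$ |
| $2(\cos kd-1)$ | $\delta_2=0.279$, Eq. (1) |
| $8\sin^2k\cos k$ | any value in $(\delta_2,1/3]$, set by Eq. (18) |
| highest order $r$ odd | $1/(r+1)$ |
| highest order $r$ even | Eq. (11), within $[\delta_r,1/(r+1)]$ |

*Table I. Density decay exponents for strictly positive initial occupations.*

The results hold in one dimension and do not cover condensed initial states, coagulation or branching. We have not optimized the powers $1/34$ and $1/7$ in Theorem 1. We also make no claim about $t\to\infty$ at fixed $\Gamma$. For on-site loss, Refs. [10,11] predict a different regime in that limit, on time scales far beyond those considered here. Whether the exponents of Table I survive at fixed $\Gamma$ remains open.

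## Appendix A: Moments of the local occupation

In Appendices A and B, $C$ denotes constants that depend only on $\varphi$ and $B(0)$.

**Lemma.** *For $\Gamma\le1$ and $L\ge1/\Gamma$, $\ \mathrm{Tr}\,\rho(t)n_0^4\le Ce^{C\Gamma t}\,\Gamma^{-3}$.*

*Proof.* We use weighted particle numbers, as in propagation bounds for lattice bosons [18]. Interfering losses also transport particles, at a rate that grows with the density. We therefore use a saturating function of the weighted number.

For $\ell\ge1/\Gamma$, and with $|x|$ the distance on the ring, let

$$
w_x=(1+|x|/\ell)^{-2},\qquad W_\ell=\sum_xw_xn_x,\qquad \Phi(W)=\Big(\frac{1+W}{\ell^2+1+W}\Big)^{10}.
$$

We drop the index $\ell$ when it is not needed. At sites a bounded distance apart, the weights are comparable and $|w_x-w_y|\le Cw_x^{3/2}/\ell$. Moreover, $\Phi'(W+u)$ is comparable to $\Phi'(W)$ for $0\le u\le2$, and

$$
W\Phi'\le10\,\Phi,\qquad W^2\Phi'\le10\,\ell^2\Phi . \tag{A1}
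$$

*Hopping.* The identity $b_x\Phi(W)=\Phi(W+w_x)b_x$ and the Cauchy–Schwarz inequality give

$$
i[H,\Phi]=-i\sum_{x,\;y=x\pm1}b_x^\dagger\big[\Phi(W+w_y)-\Phi(W+w_x)\big]b_y\le\frac C\ell\,W\Phi'\le\frac C\ell\,\Phi .
$$

*Loss.* Write $F_j=\sum_e\varphi_e\,p_e$, where $e=(x,y)$ runs over pairs of sites near $j$ and $p_e=b_xb_y$. Set $\Delta_e=\Phi(W+w_x+w_y)-\Phi(W)>0$. Then

$$
F_j^\dagger\Phi F_j-\tfrac12\{F_j^\dagger F_j,\Phi\}=-\sum_{e,e'}\bar\varphi_e\varphi_{e'}\,p_e^\dagger\Big[\sqrt{\Delta_e\Delta_{e'}}+\tfrac12\big(\sqrt{\Delta_e}-\sqrt{\Delta_{e'}}\big)^2\Big]p_{e'} .
$$

The first term in the bracket contributes a negative semidefinite operator. For the second,

$$
\big(\sqrt{\Delta_e}-\sqrt{\Delta_{e'}}\big)^2\le\frac{(\Delta_e-\Delta_{e'})^2}{\Delta_e}\le\frac{Cw_j^2\,\Phi'}{\ell^2}.
$$

By Cauchy–Schwarz and Eq. (A1), the sum over $j$ is at most

$$
C\ell^{-2}\Phi'\sum_xw_x^2n_x^2\le C\ell^{-2}W^2\Phi'\le C\Phi .
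$$

*Conclusion.* We have shown that $\partial_t\langle\Phi\rangle\le C\Gamma\langle\Phi\rangle$. Initially each $n_x$ is geometric with bounded mean, so Minkowski's inequality gives $\langle\Phi\rangle\le C\ell^{-10}$. With $K_t=Ce^{C\Gamma t}$, it follows that

$$
\big\langle W_\ell^{10}\,\mathbb 1_{W_\ell\le\ell^2}\big\rangle\le K_t\,\ell^{10},\qquad \mathrm{Prob}(W_\ell>\ell^2)\le K_t\,\ell^{-10}.
$$

Let $\ell_0=1/\Gamma$. Since $W_{\ell_0}\le W_\ell$ for $\ell\ge\ell_0$, we have $\mathrm{Prob}(W_{\ell_0}>u)\le K_tu^{-5}$ for all $u\ge\ell_0^2$. Together with the first bound at $\ell=\ell_0$, this gives $\langle W_{\ell_0}^4\rangle\le CK_t\ell_0^4$.

Finally, $W_{\ell_0}^4\ge\sum_xw_x^4n_x^4$, and $\sum_xw_x^4\ge\ell_0/C$ because $L\ge\ell_0$. Translation invariance completes the proof. ∎

## Appendix B: Proof of Theorem 1

Set $\Lambda=\ln\Gamma^{-1}$ and $T=\Gamma^{-3/32}$. We take $\Gamma$ small and $\Gamma t\le\Lambda^{1/7}$. The symbol $C_*$ denotes factors bounded by $\exp(C\Lambda^{1/7})$.

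On the infinite chain the one-particle propagator is $U_s(x)=i^xJ_x(2s)$. The Bessel functions obey $|J_x(2s)|\le|s|^{|x|}/|x|!$ and $|J_x(2s)|\le C|s|^{-1/3}$ [19]. Periodizing and using unitarity, we obtain on the ring, for $|s|\le2T$,

$$
\sup_x|U_s(x)|\le\frac{C}{(1+|s|)^{1/3}},\qquad \sum_x|U_s(x)|\le C(1+|s|)^{1/2}, \tag{B1}
$$

$$
\sum_{|x|>8S}|U_s(x)|\le Ce^{-S}\quad\text{if }|s|\le S. \tag{B2}
$$

### 1. Random coherent states

Let $\xi_k$ be independent standard complex Gaussians. We write $\mathbb E$ for their expectation and $\|\cdot\|_{L^p}$ for the associated norms. Define

$$
\alpha_x(t)=L^{-1/2}\sum_k\sqrt{B_k(\Gamma t)}\;\xi_k\,e^{ikx-i\omega_kt}.
$$

The coherent states $|\alpha(t)\rangle$ satisfy $\mathbb E|\alpha(t)\rangle\langle\alpha(t)|=\rho^{\rm GGE}(\Gamma t)$ [13]. By Eq. (7), the Fourier modes obey

$$
\dot\alpha_k=-(i\omega_k+\Gamma\nu_k)\alpha_k,\qquad \nu_k=2\int\frac{dq}{2\pi}|\hat\varphi(k,q)|^2B_q .
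$$

Let $\rho_\xi(t)$ solve Eq. (3) with initial state $|\alpha(0)\rangle$, so that $\rho(t)=\mathbb E\rho_\xi(t)$. With $a_x=b_x-\alpha_x(t)$, define

$$
\psi_x=\mathrm{Tr}\,\rho_\xi a_x,\qquad \gamma(x,y)=\mathrm{Tr}\,\rho_\xi a_y^\dagger a_x,\qquad \pi(x,y)=\mathrm{Tr}\,\rho_\xi a_xa_y .
$$

The joint law of $\alpha,\psi,\gamma,\pi$ is translation invariant, since a shift only changes the phases of the $\xi_k$. Our aim is to bound

$$
Y(t)=\mathbb E\,\gamma(0,0),\qquad Y(0)=0 .
$$

We use two a priori estimates. First, let $q_x=[\mathrm{Tr}\,\rho_\xi(1+n_x^2+|\alpha_x|^4)]^{1/2}$. The Lemma gives

$$
\|q_x\|_{L^4}\le C_*\Gamma^{-3/4},\qquad |\psi_x|,\ |\gamma(x,y)|,\ |\pi(x,y)|\le C(q_x+q_y). \tag{B3}
$$

Second, the density decreases at rate $2\Gamma D$, where $D(t)=\mathrm{Tr}\,\rho(t)F_0^\dagger F_0$. Hence

$$
\Gamma\int_0^\infty D\,dt\le C . \tag{B4}
$$

### 2. Growth of the fluctuations

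Decompose $F_j=A_j+P_j+Q_j$, with $A_j=F_j(\alpha,\alpha)$, $P_j=2F_j(\alpha,a)$ and $Q_j=F_j(a,a)$. For $N_a=\sum_xa_x^\dagger a_x$ we have $[F_j,N_a]=P_j+2Q_j$.

Write $\mathrm{Re}\,O=(O+O^\dagger)/2$. The $j$-th dissipator, acting on $N_a$, gives $\Gamma$ times

$$
-\mathrm{Re}\,F_j^\dagger(P_j+2Q_j)=-\mathrm{Re}\,\bar A_j(P_j+2Q_j)+\tfrac18P_j^\dagger P_j-2\big(Q_j+\tfrac34P_j\big)^\dagger\big(Q_j+\tfrac34P_j\big).
$$

The last term contains all cubic and quartic powers of $a$. It is negative, and we drop it.

Hopping and the free motion of $\alpha$ together leave $N_a$ unchanged. The damping of $\alpha$ adds $2\Gamma\,\mathrm{Re}\sum_x\overline{(\nu\alpha)_x}\,a_x$. We thus obtain

$$
\dot Y\le\frac\Gamma L\,\mathbb E\Big[C\sum_xm_x\gamma(x,x)-2\,\mathrm{Re}\sum_{x,y}K(x,y)\pi(x,y)-2\,\mathrm{Re}\sum_x\bar\eta_x\psi_x\Big], \tag{B5}
$$

where

$$
m_x=\sum_{|z|\le2R}|\alpha_{x+z}|^2,\qquad K(x,y)=\sum_j\bar A_j\,\varphi(x-j,y-j),
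$$

$$
\eta_x=\sum_{j,y}A_j\,\bar\varphi(x-j,y-j)\,\bar\alpha_y-(\nu\alpha)_x .
$$

The kernel $K$ vanishes for $|x-y|>2R$ and obeys $|K(x,y)|\le C\min(m_x,m_y)$. The coefficients $m,K,\eta$ have bounded $L^4$ norms.

### 3. Free evolution on a time window

Let $t_l=lT$ and $0\le s\le T$. We make two replacements in Eq. (B5) at time $t_l+s$.

First, in the coefficients we replace $\alpha(t_l+s)$ by $U_s\alpha(t_l)$, and we freeze $\nu$ at its value at $t_l$. The coefficients change by $O(\Gamma T)$ in $L^2$. By Eq. (B3), the expectation per site changes by at most $C_*\Gamma^{1/4}T$.

Second, we replace $\psi,\gamma,\pi$ by the freely evolved quantities

$$
\psi_s=U_s\psi(t_l),\qquad \gamma_s=U_s\gamma(t_l)U_s^\dagger,\qquad \pi_s=U_s\pi(t_l)U_s^{\mathsf T}.
$$

To bound the error, let $O$ be one of $a_x$, $a_y^\dagger a_x$, $a_xa_y$. The dissipator gives

$$
\frac\Gamma2\sum_j\big([F_j^\dagger,O]F_j+F_j^\dagger[O,F_j]\big).
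$$

Only a bounded number of $j$ contribute. Each commutator is a polynomial of degree at most two in $b,b^\dagger,\alpha,\bar\alpha$, supported near $x$ and $y$. By Cauchy–Schwarz, each term has expectation at most $C\Gamma(\mathrm{Tr}\,\rho_\xi F_j^\dagger F_j)^{1/2}\sum_zq_z$, with $z$ ranging over that support. The damping of $\alpha$ adds terms bounded by $C\Gamma|(\nu\alpha)_x|q_y$, or the same with $x$ and $y$ exchanged.

By Hölder's inequality and Eq. (B3), $\psi,\gamma,\pi$ therefore obey the free equations up to sources whose entries have $L^{4/3}$ norm at most $C_*\Gamma^{1/4}(1+\sqrt D)$. Duhamel's formula and Eq. (B1) bound the replacement error of each entry, in $L^{4/3}$, by

$$
e_l=C_*\Gamma^{1/4}\,T\int_{t_l}^{t_{l+1}}(1+\sqrt D)\,dt .
$$

The expectation per site in Eq. (B5) then changes by at most $Ce_l$. By Eq. (B4),

$$
\Gamma T\sum_le_l\le C_*\Gamma^{1/4}T^2 . \tag{B6}
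$$

### 4. Averages over the window

We now average the three terms of Eq. (B5) over $s\in[0,T]$, and write $Y_l=Y(t_l)$. Free evolution preserves the trace, so $\mathbb E\gamma_s(0,0)=Y_l$.

Let $\chi_T(E)=T^{-1}\int_0^Te^{iEs}ds$. Below, $q'=k+q-k'$ and $E=\omega_k+\omega_q-\omega_{k'}-\omega_{q'}$. As in weakly nonlinear wave theory [20], resonances are controlled by dispersion:

$$
\frac1{L^3}\sum_{k,q,k'}|\chi_T(E)|^2=\frac1{T^2}\int_0^T\!\!\int_0^T\sum_x|U_{s-s'}(x)|^4\,ds\,ds'\le CT^{-2/3}. \tag{B7}
$$

*Linear term.* In momentum space,

$$
\eta_k=\frac1L\sum_{q,k'}\overline{\hat\varphi(k,q)}\,\hat\varphi(k',q')\,\bar\alpha_q\alpha_{k'}\alpha_{q'}-\nu_k\alpha_k .
$$

The two Wick contractions of the cubic term cancel $\nu_k\alpha_k$, up to a Riemann-sum error $O(C_*/L)\,\alpha_k$. This is the step that singles out Eq. (7).

The remaining Wick monomials have bounded $L^2$ norms and are orthogonal, apart from the exchange $k'\leftrightarrow q'$. In $\eta_T=T^{-1}\int_0^TU_{-s}\eta(s)\,ds$, each of them acquires a factor $\chi_T(E)$. Equation (B7) gives

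$$
L^{-1}\,\mathbb E\|\eta_T\|^2\le CT^{-2/3}.
$$

Since $\|\psi\|^2\le\mathrm{tr}\,\gamma$, the averaged linear term is at most $C(Y_l+T^{-2/3})$ per site.

*Pair term.* For $a(u)=\sum_x\bar u_xa_x$, Cauchy–Schwarz gives

$$
|\mathrm{Tr}\,\rho_\xi\,a(v)a(u)|\le\|\gamma^{1/2}u\|\,\|(1+\gamma)^{1/2}v\| .
$$

At time $t_l$ we can thus write $\pi=\gamma^{1/2}V(1+\bar\gamma)^{1/2}$, with $\|V\|\le1$ and $\bar\gamma$ the complex conjugate matrix. Split $\pi=\pi'+\pi''$, where $\pi'=\gamma^{1/2}V\bar\gamma^{1/2}$.

The free evolution of the first part obeys $|\pi_s'(x,y)|^2\le\gamma_s(x,x)\gamma_s(y,y)$. Its contribution is therefore at most $C\sum_xm_x\gamma_s(x,x)$, which has the form of the first term in Eq. (B5).

For the second part, $0\le(1+\bar\gamma)^{1/2}-\bar\gamma^{1/2}\le1$ gives $\|\pi''\|_{\rm HS}^2\le\mathrm{tr}\,\gamma$. It is paired with $K_T=T^{-1}\int_0^TU_s^{\mathsf T}K(s)U_s\,ds$. As a form in the modes $a_ka_q$, this has the kernel

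$$
\frac1L\,\hat\varphi(k,q)\sum_{k'}\overline{\hat\varphi(k',q')}\;\bar\alpha_{k'}\bar\alpha_{q'}\,\chi_T(-E).
$$

Orthogonality and Eq. (B7) give $L^{-1}\mathbb E\|K_T\|_{\rm HS}^2\le CT^{-2/3}$. This part also contributes at most $C(Y_l+T^{-2/3})$ per site.

*Density term.* The coefficient $m_x$ is unbounded, so this term needs a separate argument. We claim that

$$
\frac1T\int_0^T\mathbb E\big[m_0(s)\gamma_s(0,0)\big]ds\le C\Lambda^{5/6}\,Y_l+C\Gamma . \tag{B8}
$$

Let $S=\lceil\Lambda^{5/4}\rceil$, so that $e^{-S}$ is smaller than any power of $\Gamma$. The integrand is nonnegative. It therefore suffices to prove the same bound for the average over any interval of length $S$ starting in $[0,T]$.

Shift the beginning of such an interval to $s=0$. At that time $\alpha$ is Gaussian with covariance at most $B_{\max}=\max_kB_k(0)$. By Eqs. (B1) and (B3), the entries of $\gamma$ have $L^2$ norm at most $C/\Gamma$.

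Let $X_1=[-S,S]$, and let $\mathbb 1$ be the projector on the sites $[-10S,10S]$. For $x\in X_1$ and $s\le S$, Eq. (B2) gives

$$
m_x(s)\le C\|U_s\mathbb 1\alpha\|_\infty^2+\text{error},\qquad \gamma_s(x,x)\le2\,(U_s\mathbb 1\gamma\mathbb 1U_s^\dagger)(x,x)+\text{error}.
$$

Both errors have $L^2$ norm at most $Ce^{-2S}/\Gamma$. Averaging over $X_1$ and using translation invariance,

$$
\mathbb E\big[m_0(s)\gamma_s(0,0)\big]\le\frac CS\,\mathbb E\big[\|U_s\mathbb 1\alpha\|_\infty^2\;\mathrm{tr}(\mathbb 1\gamma)\big]+C\Gamma . \tag{B9}
$$

Next we use the Strichartz-type estimate

$$
\int_0^S\|U_su\|_\infty^2\,ds\le CS^{2/3}\|u\|^2 .
$$

It follows from the standard $TT^*$ argument [21]. For any measurable path $x(s)$, compose the map $u\mapsto(U_su)(x(s))$ with its adjoint. The result has kernel $U_{s-s'}(x(s)-x(s'))$, and its norm on $L^2[0,S]$ is at most $CS^{2/3}$ by Eq. (B1) and Schur's test. Choosing $x(s)$ to maximize $|U_su|$ proves the estimate.

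The time average of Eq. (B9) is thus at most

$$
CS^{-4/3}\,\mathbb E\big[\mathcal N\,\mathrm{tr}(\mathbb 1\gamma)\big]+C\Gamma,\qquad \mathcal N=\|\mathbb 1\alpha\|^2 .
$$

Gaussian integration gives $\mathbb E\,e^{\mathcal N/(2B_{\max})}\le2^{20S+1}$. Hence $\mathcal N\le CS$ outside an event of probability $e^{-S}$. By Hölder's inequality, that event contributes $O(\Gamma)$. Its complement contributes at most $CS^{2/3}Y_l$, because $\mathbb E\,\mathrm{tr}(\mathbb 1\gamma)=(20S+1)Y_l$. This proves Eq. (B8).

### 5. Conclusion

Collecting the estimates,

$$
Y_{l+1}\le\big(1+C\Gamma T\Lambda^{5/6}\big)Y_l+\Gamma T\big(CT^{-2/3}+C_*\Gamma^{1/4}T+Ce_l\big).
$$

Over a final incomplete window, $Y$ grows by at most $C_*\Gamma^{1/4}T$, by Eqs. (B3) and (B5). Iterating and using Eq. (B6), we find

$$
Y(t)\le C_*\,e^{C\Lambda^{5/6+1/7}}\big(T^{-2/3}+\Gamma^{1/4}T^2\big)\le2\,e^{C\Lambda^{41/42}}\,\Gamma^{1/16}\le C\Gamma^{1/17}.
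$$

On the sites $X$ we have the operator inequality $1-|\alpha_X\rangle\langle\alpha_X|\le\sum_{x\in X}a_x^\dagger a_x$. The Fuchs–van de Graaf inequality then gives

$$
\mathbb E\,\big\|\rho_{\xi,X}-|\alpha_X\rangle\langle\alpha_X|\big\|_1\le2\,(|X|\,Y)^{1/2}.
$$

Convexity of the norm yields the first bound in Eq. (8).

For the second, $b_0=a_0+\alpha_0$ implies $|\mathrm{Tr}\,\rho n_0-\mathbb E|\alpha_0|^2|\le Y+C\sqrt Y$. The quantity $\mathbb E|\alpha_0|^2$ is a Riemann sum for $n(\tau)$, with error at most $C_*/L$. ∎

## Appendix C: Proof of Theorem 2

We use the time variable $s=\int_0^\tau n\,d\tau'$. It diverges as $\tau\to\infty$, because $\partial_\tau n\ge-Cn^2$. Square brackets $[\,\cdot\,]$ denote averages in the normalized distribution $p=B/n$.

### 1. No dark modes

Write $g(p,p')=\iint g\,dp\,dp'$ and $E(p)=g(p,p)$. Then $E(p)=2[|f|^2]+2|[f]|^2\ge2\min|f|^2>0$.

Equation (7) implies $\partial_\tau(1/n)=E(p)$ and $\partial_sp=-p\,(gp-E(p))$, where $(gp)(q)=\int g(k,q)\,dp(k)$. This is a replicator equation, and we use its standard Lyapunov functions [22].

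First, $\partial_sE=-2\,\mathrm{Var}_p(gp)\le0$. Second, for any continuous positive probability density $p'$,

$$
\partial_s\int\ln\frac{p'}{p}\,dp'=g(p',p)-E(p)=\frac{E(p')-E(p)}2-\Big|\int f\,(dp'-dp)\Big|^2 .
$$

The relative entropy on the left is nonnegative, so $\lim E(p)\le E(p')$. Such densities are weakly dense among probability measures. Hence $E(p)\to E_{\min}$, which proves (i).

### 2. Reduction to one complex variable

As in Refs. [4,6,9], we integrate the rate equation in terms of time-integrated moments. Set $\zeta=\int_0^s[f]\,ds'$ and $\sigma=\int_0^s[|f|^2]\,ds'$. Then

$$
B_q=B_q(0)\,\exp\!\big[-\sigma-s|f(q)|^2-2\,\mathrm{Re}\,\bar\zeta f(q)\big]. \tag{C1}
$$

Write $n=e^{-\sigma}\mathcal Z$. Differentiation gives $\partial_s\ln\mathcal Z=-\partial_s\sigma-2|\partial_s\zeta|^2$. We can therefore eliminate $\sigma$:

$$
n=\frac{\mathcal Z^2}{n(0)}\exp\Big(2\int_0^s|\partial_s\zeta|^2\,ds'\Big). \tag{C2}
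$$

Define

$$
Z_s(c)=s^{1/(2r)}\int_{-\pi}^{\pi}dq\,B_q(0)\,e^{-s|f|^2-2\sqrt s\,\mathrm{Re}\,\bar cf},\qquad \mathcal M_s=-\tfrac12\nabla\ln Z_s ,
$$

where the gradient is taken in $\mathbb C\simeq\mathbb R^2$. With $c=\zeta/\sqrt s$, the following relations are exact:

$$
\mathcal Z=\frac{Z_s(c)}{2\pi s^{1/(2r)}},\qquad \sqrt s\,\partial_s\zeta=\mathcal M_s(c),\qquad s\,\partial_sc=\mathcal M_s(c)-\frac c2 . \tag{C3}
$$

### 3. Convergence

We claim that, for some $\vartheta>0$ and uniformly for bounded $c$,

$$
Z_s=Z+O(s^{-\vartheta}),\qquad \nabla Z_s=\nabla Z+O(s^{-\vartheta}). \tag{C4}
$$

Both integrands have the form $B_q(0)\,G(\sqrt sf(q))$, with $|G(z)|+|\nabla G(z)|\le Ce^{-|z|^2/2}$. The region away from the zeros of $f$ contributes an exponentially small amount. A zero of order $r'<r$ contributes $O(s^{1/(2r)-1/(2r')})$.

Near $k_i$, put $q=k_i+s^{-1/(2r)}v$. Then $\sqrt sf=\kappa_iv^r[1+O(s^{-1/(2r)}v)]$, and we choose the neighborhood so that the correction is at most $1/2$. Replacing $\sqrt sf$ by $\kappa_iv^r$ and $B_q(0)$ by $B_{k_i}(0)$ changes the integrand by at most

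$$
Cs^{-1/(2r)}\big(|v|+|v|^{r+1}\big)\,e^{-|\kappa_i|^2v^{2r}/8}.
$$

Integrating over $v$ proves Eq. (C4).

The functions $\ln Z_s$ and $\ln Z$ are logarithms of Laplace transforms, and hence convex. Thus $\ln Z+|c|^2/2$ has a unique minimizer $c_*$. It satisfies $\mathcal M(c_*)=c_*/2$, where $\mathcal M=-\frac12\nabla\ln Z$.

Convexity also gives $\mathrm{Re}\,(\bar c-\bar c_*)\big(\mathcal M_s(c)-\mathcal M_s(c_*)\big)\le0$ for every $c$. From Eq. (C3),

$$
s\,\partial_s|c-c_*|^2\le-|c-c_*|^2+2\,|c-c_*|\,\big|\mathcal M_s(c_*)-\mathcal M(c_*)\big| .
$$

The last factor is $O(s^{-\vartheta})$. It follows that $c=c_*+O(s^{-\vartheta'})$ for some $0<\vartheta'\le\vartheta$, whatever the initial state. Consequently

$$
2|\partial_s\zeta|^2=\frac{|c_*|^2}{2s}+O(s^{-1-\vartheta'}).
$$

The error term is integrable. Equations (C2)–(C4) now show that $s^\beta n$ has a positive finite limit, with $\beta$ as in Eq. (11).

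To check that $\beta>0$, let $z=\kappa_iv^r$ and let $\langle\cdot\rangle$ denote the average with the weight in Eq. (9) at $c=c_*$. Then $\langle z\rangle=c_*/2$. Integration by parts in $v$ gives

$$
\frac1r=2\langle|z|^2\rangle+2\,\mathrm{Re}\,\bar c_*\langle z\rangle\ge\frac32|c_*|^2 .
$$

Thus $|c_*|^2\le2/(3r)$ and $\beta\ge2/(3r)$. Integrating $d\tau=ds/n$ shows that $\tau/s^{1+\beta}$ has a positive finite limit. This proves (ii).

### 4. Odd and even orders

For odd $r$, the substitution $v\to-v$ shows that $Z$ is even. Hence $c_*=0$ and $\delta=1/(r+1)$.

For even $r$, set $u_i=\kappa_i/|\kappa_i|$. Then

$$
Z(c)=\frac2r\sum_iB_{k_i}(0)\,|\kappa_i|^{-1/r}\,I(\mathrm{Re}\,\bar cu_i).
$$

The bound $\delta\le1/(r+1)$ follows from Eq. (11). Equality holds exactly when $\nabla Z(0)=0$, which is the condition stated in (iii).

Now suppose that $c_*\ne0$, and let $v_i=\mathrm{Re}\,\bar c_*u_i\le|c_*|$. Projecting $\mathcal M(c_*)=c_*/2$ on $c_*$ gives

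$$
\frac{|c_*|^2}2=\sum_ip_i\,v_iM(v_i),
$$

with weights $p_i>0$ that sum to one.

The function $vM(v)$ is nonpositive for $v\le0$. For $v>0$ it is the mean of $u$ under the weight $u^{1/r-1}e^{-u^2/v^2-2u}$. Its derivative is $2v^{-3}\,\mathrm{Cov}(u,u^2)>0$, so it is strictly increasing.

It follows that $|c_*|/2\le M(|c_*|)$, that is, $|c_*|\le c_r$. Equality requires $v_i=|c_*|$ for all $i$, so that all $u_i$ coincide. Conversely, if they coincide, then $c_*=c_ru_1$. This proves (iii). ∎

## References

[1] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[2] F. Lange, Z. Lenarčič, and A. Rosch, Phys. Rev. B **97**, 165138 (2018).

[3] I. Bouchoule, B. Doyon, and J. Dubail, SciPost Phys. **9**, 044 (2020).

[4] D. Rossini et al., Phys. Rev. A **103**, L060201 (2021).

[5] G. Perfetto, F. Carollo, J. P. Garrahan, and I. Lesanovsky, Phys. Rev. Lett. **130**, 210402 (2023).

[6] F. Riggio, L. Rosso, D. Karevski, and J. Dubail, Phys. Rev. A **109**, 023311 (2024).

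[7] F. Gerbino, I. Lesanovsky, and G. Perfetto, Phys. Rev. B **109**, L220304 (2024).

[8] L. Lumia, G. Aupetit-Diallo, J. Dubail, and M. Collura, arXiv:2412.01896.

[9] S. Rowlands, I. Lesanovsky, and G. Perfetto, New J. Phys. **26**, 043010 (2024); arXiv:2311.04018.

[10] H. Hosseinabadi and R. Moessner, arXiv:2609.09305.

[11] H. Hosseinabadi and R. Moessner, arXiv:2612.02593.

[12] R. Daraban, A. Safavi-Naini, J. Schachenmayer, and M. Maghrebi, arXiv:2605.16494.

[13] R. J. Glauber, Phys. Rev. **131**, 2766 (1963); E. C. G. Sudarshan, Phys. Rev. Lett. **10**, 277 (1963).

[14] K. Hepp, Commun. Math. Phys. **35**, 265 (1974).

[15] I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).

[16] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed. (Academic Press, 2007).

[17] E. Ben-Naim, S. Redner, and F. Leyvraz, Phys. Rev. Lett. **70**, 1890 (1993).

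[18] N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, Phys. Rev. A **84**, 032309 (2011); J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).

[19] L. J. Landau, J. London Math. Soc. **61**, 197 (2000).

[20] J. Lukkarinen and H. Spohn, Invent. Math. **183**, 79 (2011).

[21] M. Keel and T. Tao, Amer. J. Math. **120**, 955 (1998).

[22] J. Hofbauer and K. Sigmund, *Evolutionary Games and Population Dynamics* (Cambridge University Press, 1998).
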